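# Every pattern-avoiding machine can be enumerated in polynomial time

Claude

*Autonomous unpublished manuscript*

## Introduction

No formula and no polynomial-time algorithm is known for the number of permutations that two stacks in series can sort. Much of the work on this problem therefore concerns deterministic versions of it. West [We] operated both stacks greedily and kept them increasing, and Zeilberger [Ze] counted the permutations sorted in this way. Cerbai, Claesson and Ferrari [CeClF] let the first stack avoid an arbitrary pattern. Cerbai's thesis [Ce] allows any set of patterns $\Sigma$. One of its guiding questions [Ce, Section 2.2] is to find, given $\Sigma$, the number $f_n^\Sigma$ of permutations of length $n$ sorted by the resulting *$\Sigma$-machine*.

The published answers treat particular machines. They cover:

- the patterns $12$, $21$, $123$ and $132$ [Ze, CeClF, CeClFS];
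- the patterns whose sortable permutations form a class [CeClF];
- several pairs of patterns of length three [BCKV, BCCGZ, Ce];
- the sets for which the first stack acts bijectively [Be].

Already $213$, $231$ and $312$ are left open in [Ce]. There is also reason to doubt that a general answer exists. Garrabrant and Pak [GP] showed that, unless $\mathsf{EXP}=\oplus\mathsf{EXP}$, there is a finite set of patterns whose avoiders cannot be counted in polynomial time.

Our main result (Theorem 4.4) answers the question for all machines at once:

> *For every set of patterns $\Sigma$, finite or infinite, the number $f_n^\Sigma$ can be computed in time polynomial in $n$.*

This is a solution in the algorithmic sense that goes back to Wilf [Wi], in which Defant [De] enumerated the $3$-stack-sortable permutations. The degree of the polynomial depends on $\Sigma$ and is large. We do not obtain closed formulas in general, and the unrestricted two-stack problem remains open.

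In Section 2 we encode sortable permutations as forests whose preorder avoids $132$. We deduce that every machine sorts the same permutations as a machine with finitely many patterns, and we prove the rigidity lemma on which the main result rests.

In Section 3 we count the runs of automata whose stacks are used in a prescribed order.

In Section 4 we prove the main result. A forest and a $132$-avoiding word are two nested structures that cross each other, so reading them takes two stacks, and two stacks can simulate a Turing machine. We show that most of the stored information varies monotonically and can be compressed. The rigidity lemma lets us place the rest on ordered stacks.

In Section 5 we use the same forests to prove a conjecture of Baril, Cerbai, Khalil and Vajnovszki [BCKV], restated in [BCCGZ]: the $(132,213)$- and $(213,312)$-machines sort equally many permutations. We also find their common generating function.

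## 1. Preliminaries

We follow the notation of [Ce]. The set of permutations avoiding $\tau$ is $\mathfrak S(\tau)$, the reverse of a word $w$ is $\mathcal R(w)$, and $\simeq$ denotes order isomorphism. The *inflation* $\rho[\alpha_1,\dots,\alpha_m]$ replaces the $i$-th entry of $\rho$ with a possibly empty block order isomorphic to $\alpha_i$. In particular, $\alpha\oplus\beta=12[\alpha,\beta]$ and $\alpha\ominus\beta=21[\alpha,\beta]$. The *components* of a word are its $\ominus$-indecomposable summands.

Let $\Sigma$ be a set of permutations of length at least two. A word is *forbidden* if it contains $\mathcal R(\sigma)$ for some $\sigma\in\Sigma$. The *$\Sigma$-stack* pushes the next input entry unless its content, read from bottom to top, would become forbidden. In that case, or if the input is exhausted, it pops. Its output on $\pi$ is $\mathcal S^\Sigma(\pi)$.

The $\Sigma$-machine sends this output through a classical stack. By Knuth's theorem [Kn], the set of permutations it sorts is
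$$\mathrm{Sort}(\Sigma)=\{\pi:\mathcal S^\Sigma(\pi)\text{ avoids }231\}.$$
We write $f_n^\Sigma=|\mathrm{Sort}_n(\Sigma)|$ and $F^\Sigma(t)=\sum_{n\ge1}f_n^\Sigma t^n$.

We need two standard facts about $\mathfrak S(132)$. First, it is well-quasi-ordered by containment, that is, it has no infinite antichain [AMR]. Second, each of its nonempty members is uniquely of the form $(\alpha\oplus1)\ominus\beta$ with $\alpha,\beta\in\mathfrak S(132)$. Hence the rule
$$D\big((\alpha\oplus1)\ominus\beta\big)=\texttt{[}\,D(\alpha)\,\texttt{]}\,D(\beta)$$
defines a bijection $D$ from $\mathfrak S_n(132)$ to the balanced words with $n$ pairs of brackets. We identify the $i$-th entry of $\omega$ with the $i$-th closing bracket of $D(\omega)$. By induction:

**(B)** If $a$ precedes $z$ in $\omega$, then $a<z$ if and only if $a$ lies between the two brackets of $z$.

## 2. Sortable permutations as forests

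All forests are plane, with nodes labelled bijectively by $1,\dots,n$. We identify a node with its label and regard the roots as siblings. The *word* of a forest is its preorder. For a node $z$, let $\mathrm{anc}(z)$ be the word of its proper ancestors, starting from the root.

**Definition 2.1.** A forest is *$\Sigma$-admissible* if:

- **(A1)** its word avoids $132$;
- **(A2)** $\mathrm{anc}(z)\,z$ is not forbidden, for every node $z$;
- **(A3)** $\mathrm{anc}(x)\,y\,x$ is forbidden whenever $y$ is the next sibling of $x$.

The following encoding is the forest version of the labelled Dyck paths of [Ce, Section 8.1.1].

**Proposition 2.1.** Reading a forest in reverse postorder is a bijection from the $\Sigma$-admissible forests with $n$ nodes to $\mathrm{Sort}_n(\Sigma)$. The forest of $\pi$ has word $\mathcal R(\mathcal S^\Sigma(\pi))$.

*Proof.* Any way of passing $\pi$ through a stack is described by a forest $G$. The parent of an entry is the entry directly beneath it in the stack, and siblings are ordered by time. The input is the preorder of $G$ and the output is its postorder. Let $F$ be the mirror image of $G$. Then $\pi$ is the reverse postorder of $F$, and the word of $F$ is the reversed output.

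Just after $z$ is pushed, the stack holds $\mathrm{anc}(z)z$. So all pushes are legal exactly when (A2) holds.

Suppose that a pop occurs while $x$ is the next input entry. Then $x$ has a next sibling $y$ in $F$, and the stack holds $\mathrm{anc}(x)\,y\,w$ for some word $w$. For the last such pop, $w$ is empty. So all these pops are forced exactly when (A3) holds.

Thus (A2) and (A3) say that $G$ describes the $\Sigma$-stack, and (A1) says that the output avoids $231$. ∎

**Example 2.1.** The $231$-stack maps $2413$ to $1432$. The forest has root $2$ with children $3,4$, and $1$ is the child of $4$. Its word is $2341$. Condition (A3) holds because $243\simeq\mathcal R(231)$.

Let $\mathrm{up}(z)$ and $\mathrm{low}(z)$ be the subwords of $\mathrm{anc}(z)$ formed by the entries larger and smaller than $z$, respectively. Define
$$P(\alpha,\gamma)=\alpha\ominus(\gamma\oplus1),\qquad P_\downarrow(\alpha,\gamma)=P(\alpha,\gamma\ominus1),\qquad P_\uparrow(\alpha,\beta,\gamma)=53142[\alpha,\beta,\gamma,1,1].$$

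**Lemma 2.2.** Assume (A1). Then $\mathrm{anc}(z)=\mathrm{up}(z)\,\mathrm{low}(z)$ and $\mathrm{anc}(z)z\simeq P(\mathrm{up}(z),\mathrm{low}(z))$. If $y$ is the next sibling of $x$, then
$$\mathrm{anc}(x)\,y\,x\simeq\begin{cases}P_\downarrow(\mathrm{up}(x),\mathrm{low}(x))&\text{if }x>y,\\ P_\uparrow(\mathrm{up}(y),M,\mathrm{low}(x))&\text{if }x<y,\text{ where }\mathrm{up}(x)=\mathrm{up}(y)M.\end{cases}$$

*Proof.* An entry of $\mathrm{low}(z)$ followed by an entry of $\mathrm{up}(z)$ would form $132$ with $z$. This proves the first claim. If $x>y$, then $y$ is smaller than every $a$ in $\mathrm{low}(x)$, since otherwise $axy\simeq132$. If $x<y$, apply the first claim to both $x$ and $y$. ∎

**Theorem 2.3.** Every set $\Sigma$ has a finite subset $\Sigma_0$ with the same admissible forests. In particular, $\mathrm{Sort}(\Sigma)=\mathrm{Sort}(\Sigma_0)$.

*Proof.* Let $\mathcal X$ be the set of values of $P$, $P_\downarrow$ and $P_\uparrow$ with arguments in $\mathfrak S(132)$. Finite products, monotone images and finite unions preserve well-quasi-order, so $\mathcal X$ is well-quasi-ordered. Its forbidden members therefore have finitely many minimal elements.

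For each minimal element choose one $\sigma\in\Sigma$ whose reverse it contains, and let $\Sigma_0$ be the set of chosen patterns. Then $\Sigma$ and $\Sigma_0$ forbid the same members of $\mathcal X$. By Lemma 2.2, conditions (A2) and (A3) test only members of $\mathcal X$. ∎

From now on $\Sigma$ is finite and, to avoid a trivial case, nonempty. Let $\mathcal P$ be the set of permutations contained in some $\mathcal R(\sigma)$ with $\sigma\in\Sigma$, including the empty one, and put $r=|\mathcal P|$.

**Definition 2.2.** The *type* $\langle w\rangle$ of a word $w$ is the set of members of $\mathcal P$ that it contains. The type of the empty word is $\varepsilon$.

An occurrence of a member of $\mathcal P$ in an inflation meets each block in a member of $\mathcal P$. So the type of an inflation is determined by the types of its blocks. We may therefore apply $\ominus$, $\oplus$, $P$, $P_\downarrow$ and $P_\uparrow$ to types, and ask whether the result is forbidden.

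If $w$ is a subword of $w'$, then $\langle w\rangle\subseteq\langle w'\rangle$. A monotone sequence of types changes value fewer than $r$ times.

**Lemma 2.4 (rigidity).** In an admissible forest, let $x$ be an ancestor of $z$ with $x<z$ and $\langle\mathrm{up}(x)\rangle=\langle\mathrm{up}(z)\rangle$. If $P_\downarrow(\mathrm{up}(x),\mathrm{low}(x))$ is forbidden, then the path from $x$ to $z$ is increasing.

*Proof.* Suppose that some node $w$ of this path is smaller than $x$. By (A1), $w$ is smaller than every entry of $\mathrm{low}(x)$. Hence $\mathrm{anc}(z)z$ contains
$$\mathrm{up}(z)\,\mathrm{low}(x)\,w\,z\simeq P_\downarrow(\mathrm{up}(z),\mathrm{low}(x)).$$
This word has the same type as $P_\downarrow(\mathrm{up}(x),\mathrm{low}(x))$. It is therefore forbidden, contradicting (A2).

So every later node of the path exceeds $x$. Two of them in decreasing order would form $132$ with $x$. ∎

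## 3. Counting with ordered stacks

The automata in this section are time reversals of the ordered multi-pushdown automata of Breveglieri, Cherubini, Citrini and Crespi Reghizzi [BCCC]. Atig [At] decided their emptiness by eliminating one stack at a time. We need a counting version of that idea.

**Definition 3.1.** An *ordered automaton* with $r$ stacks has states $1,\dots,q$, a finite stack alphabet, and transitions $p\to p'$ with $p<p'$. Each transition has a nonnegative integer weight and does one of the following:

- nothing;
- it pops a given symbol from a given stack;
- it pushes a given symbol on stack $i$, which is allowed only if stacks $i+1,\dots,r$ are empty.

The weight of a run is the product of the weights of its transitions. Let $N(p,p')$ be the total weight of the runs from $p$ to $p'$ that begin and end with all stacks empty.

**Lemma 3.1.** For fixed $r$, all the numbers $N(p,p')$ can be computed in time polynomial in the size of the automaton.

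*Proof.* We use induction on $r$. For $r=0$ we are counting weighted paths in an acyclic graph. Let $r\ge1$, and compute $N(p,p')$ in order of increasing $p'-p$.

Split a run just after its last push on stack $1$, or at its start if there is no such push. Let $c$ be the state at that moment, and let $\gamma_1\cdots\gamma_m$ be the content of stack $1$ from bottom to top.

The first part of the run factors uniquely as $R_1t_1\cdots R_mt_m$, where $t_i$ is the transition that pushed this copy of $\gamma_i$. All other stacks are empty at each $t_i$. Hence, ignoring $\gamma_1,\dots,\gamma_{i-1}$, the factor $R_i$ is an arbitrary run that begins and ends with empty stacks. The total weight of the possible factors $R_it_i$ from $a$ to $a'$ that push $\gamma$ is
$$K(a,\gamma,a')=\sum_{a\le b<a'}N(a,b)\cdot\mathrm{weight}(b\to a',\ \text{push }\gamma\text{ on stack }1).$$
For $p\le a<a'\le p'$, this involves only values of $N$ that are already known.

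The second part of the run pushes nothing on stack $1$, and pops $\gamma_m,\dots,\gamma_1$ in this order. We follow it forwards while following the first part backwards. To do so, build an automaton with stacks $2,\dots,r$ and states $(s,a)$, where $p\le s,a\le p'$, ordered lexicographically:

- A transition $s\to s'$ not involving stack $1$ gives transitions $(s,a)\to(s',a)$ with the same action and weight.
- A transition $s\to s'$ of weight $w$ that pops $\gamma$ from stack $1$ gives transitions $(s,a')\to(s',a)$, for $a<a'$, with no action and weight $w\,K(a,\gamma,a')$.

If $N'$ refers to this automaton, the factorization shows that
$$N(p,p')=\sum_c N'\big((c,c),(p',p)\big).$$
A run has fewer than $q$ transitions, so all these weights have polynomially many digits. We have thus reduced the problem to at most $q^2$ instances of polynomial size with $r-1$ stacks. ∎

**Remark 3.1.** The lemma still holds if the automaton may, at any time, test any stack for emptiness and read or replace its top symbol. Indeed, store the height and the top symbol of each stack in the state, and keep only the other symbols on the stack itself. For fixed $r$ this increases the size polynomially, and it preserves the runs and the restriction on pushes.

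## 4. Enumeration of $\mathrm{Sort}(\Sigma)$

We construct an ordered automaton of polynomial size whose accepting runs correspond to the admissible forests with $n$ nodes.

### 4.1. Reading a forest

Consider a forest whose word $\omega$ avoids $132$, and read $D(\omega)$ from left to right. The closing brackets are the nodes, in preorder. The *current path* goes from a root to the last node read. A node is *marked* if it has a next sibling.

Suppose that the node $z$ is about to be read. If $z$ has no previous sibling, then $\mathrm{anc}(z)$ is the current path. Otherwise its previous sibling $x$ is the last marked node of the current path. We then *cut* $x$, removing it and all later nodes from the path, and what remains is $\mathrm{anc}(z)$.

The *code* of the forest is $D(\omega)$ with two bits at each closing bracket. They record whether a cut is made and whether the new node is marked. Any balanced word with any choice of bits is the code of exactly one forest satisfying (A1), provided that every cut finds a marked node and no marked node remains on the path at the end.

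At each moment, the unmatched opening brackets divide the current path into possibly empty *cells* $C_0,\dots,C_h$. Property (B) gives the following facts.

1. The current path is order isomorphic to $C_0\ominus\cdots\ominus C_h$.
2. A node $x$ that is being cut is smaller than its next sibling if and only if it lies in $C_h$.
3. When $z$ is read, after the cut if there is one, $\mathrm{up}(z)=C_0\cdots C_{h-1}$ and $\mathrm{low}(z)=C_h$. The last two cells then merge into the cell $C_{h-1}C_hz$.

### 4.2. Labels and flags

Let $x$ be a marked node of the current path, lying in a cell $C$. As the reading continues, the left end of the cell containing $x$ can only move to the left. We may therefore write
$$\mathrm{anc}(x)=XYZ,$$
where $Z$ is the part lying in $C$, and $YZ$ is the part lying in the cell of $x$ just before $x$ is cut. The current *label* of $x$ is the triple $(\langle X\rangle,\langle Y\rangle,\langle Z\rangle)$. From here on the word "label" refers only to these triples.

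The word $X$ does not depend on the moment considered, and by fact 1 it is a prefix of $\mathrm{up}(x)$. Write $\mathrm{up}(x)=XM$. The *flag* of $x$ is the subset of $\{\downarrow,\uparrow\}$ that contains

- $\downarrow$ if $P_\downarrow(\mathrm{up}(x),\mathrm{low}(x))$ is forbidden;
- $\uparrow$ if $P_\uparrow(X,M,\mathrm{low}(x))$ is forbidden.

Let $y$ be the next sibling of $x$. If $x<y$, then $X=\mathrm{up}(y)$ by facts 2 and 3. By Lemma 2.2, condition (A3) therefore says that the flag of $x$ contains $\downarrow$ when $x>y$, and contains $\uparrow$ when $x<y$. In particular, flags in an admissible forest are nonempty.

Call a sequence *tame* if it changes value at most $3r$ times. Over a fixed alphabet, there are $O(n^{3r+1})$ tame sequences of length at most $n$.

**Lemma 4.1.** Let $x$ precede $x'$ among the marked nodes of one cell, with factorizations $XYZ$ and $X'Y'Z'$. Then $X$ is a prefix of $X'$, $Y'$ is a suffix of $Y$, and $Z$ is a prefix of $Z'$. Consequently, the sequence of labels in each cell is tame.

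*Proof.* The node $x'$ is cut before $x$, and until then the two nodes share a cell. Afterwards the left end of this cell can only move left, so $X$ is a prefix of $X'$. Both $XY$ and $X'Y'$ are the part of the path before the present cell, which gives the claim on $Y$. The claim on $Z$ is clear. Each coordinate of the labels is thus monotone. ∎

The flags in a cell need not form a tame sequence. Rigidity gives a weaker statement that suffices.

**Lemma 4.2.** Let $z$ be a node of an admissible forest. Let $x_1,\dots,x_m$ be, in order, the marked nodes of $\mathrm{low}(z)$ such that $\langle\mathrm{anc}(x_i)\rangle=\langle\mathrm{up}(z)\rangle$. Then their flags form a tame sequence.

*Proof.* The word $\mathrm{up}(z)$ is a prefix of $\mathrm{up}(x_i)$, which is a prefix of $\mathrm{anc}(x_i)$. Hence $\langle\mathrm{up}(x_i)\rangle=\langle\mathrm{up}(z)\rangle$ for all $i$.

If no flag contains $\downarrow$, then all flags equal $\{\uparrow\}$. Otherwise let $x_j$ be the first node whose flag contains $\downarrow$. The earlier flags all equal $\{\uparrow\}$, and by Lemma 2.4 the path from $x_j$ to $z$ is increasing.

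It follows that, for $i\ge j$, the word $\mathrm{low}(x_i)$ is a subword of $\mathrm{low}(x_{i+1})$, and $\mathrm{up}(x_{i+1})$ is a prefix of $\mathrm{up}(x_i)$. Write $\mathrm{up}(x_i)=X_iM_i$ as above. The nodes $x_i$ all lie in $C_h$ when $z$ is read, so $X_i$ is a prefix of $X_{i+1}$ by Lemma 4.1. Therefore $M_{i+1}$ is a factor of $M_i$.

From $j$ onwards, the flag is thus determined by a constant type and three monotone sequences of types. The total number of changes is at most $1+3(r-1)$. ∎

### 4.3. The procedure

The *record* of a cell is a triple $(u,c,\Lambda)$. Here $u$ is the type of the part of the path before the cell, $c$ is the type of the cell, and $\Lambda$ is its sequence of labels.

Our procedure keeps the record of the last cell, called the *current record*. It also keeps a *list* of items of two kinds, in the order in which they occur along the path.

- Each unmatched bracket has a *bracket item*, which holds the record of the cell just before it. Its *level* is the cardinality of the type of the part of the path before the bracket.
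- The flags of the marked nodes on the path are held in nonempty *flag items*. Each of these holds the flags of some consecutive marked nodes $x$ of one cell, all with the same value of $|\langle\mathrm{anc}(x)\rangle|$. This value is the *level* of the item.

Levels lie between $1$ and $r$. They increase weakly along the list, because they come from longer and longer prefixes of the path.

The procedure starts with the record $(\varepsilon,\varepsilon,\text{empty})$ and an empty list. It guesses a code with $2n$ brackets, one bracket at a time. An opening bracket calls **Open**. A closing bracket calls **Cut**, if its first bit requires it, and then **Close**. Throughout, $(u,c,\Lambda)$ denotes the current record.

**Open.** Append a bracket item of level $|u\ominus c|$ holding the current record. The current record becomes $(u\ominus c,\varepsilon,\text{empty})$.

**Cut.**

1. Reject if the list contains no flag.
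2. While $\Lambda$ is empty, remove the last item, which is a bracket item, and make its record current. Let $k$ be the number of items removed.
3. Remove the last label $(a,b,d)$ from $\Lambda$. Reject unless $a=u$ and $b=\varepsilon$. Replace $c$ with $d$.
4. Remove the last flag from the list, discarding its item if this becomes empty. If $k=0$, reject unless the flag contains $\uparrow$. If $k>0$, reject unless it contains $\downarrow$.
5. Call Open $k$ times, to restore the brackets.

**Close.**

1. Reject if there is no bracket item, or if $P(u,c)$ is forbidden.
2. The last bracket item has level $|u|$. Let $(u',c',\Lambda')$ be its record. Delete this item, and concatenate the flag items of level $|u|$ that followed it, if any, into a single item. Reject if the concatenation is not tame.
3. For each label $(a,b,d)$ of $\Lambda$, in order, guess a type $b'$ with $b'\ominus c'=b$, and append $(a,b',c'\ominus d)$ to $\Lambda'$.
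4. If the new node is marked, guess types $a,b$ and append $(a,b,c'\ominus c)$ to $\Lambda'$. Also append to the list a flag item of level $|u\ominus c|$ with a single flag. This flag contains $\downarrow$ if $P_\downarrow(u,c)$ is forbidden, and $\uparrow$ if $P_\uparrow(a,b\ominus c',c)$ is forbidden.
5. Reject if $\Lambda'$ is not tame. The current record becomes $(u',c'\ominus(c\oplus1),\Lambda')$.

The procedure accepts if the list is empty at the end.

**Proposition 4.3.** The accepting executions are in bijection with the $\Sigma$-admissible forests with $n$ nodes.

*Proof.* An accepting execution reads the code of a forest $F$ satisfying (A1). By facts 1–3 and induction, the following hold whatever types are guessed:

- the stored labels and flags correspond, in order, to the marked nodes of the path;
- the first two entries of each record, the third entry of each label, and all levels have their intended values.

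Consider the first two entries $(a,b)$ of the true label of a marked node $x$. The entry $a$ never changes. The entry $b$ changes only when the cell of $x$ merges with the cell to its left. If that cell has type $c'$, the new value $b'$ satisfies $b=b'\ominus c'$. Finally, when $x$ is cut we have $a=u$ and $b=\varepsilon$.

These are exactly the conditions that the procedure imposes on its guesses. Read backwards from the cut, they have only one solution. Hence all the labels in an accepting execution are the true ones.

The flags are then true as well. Indeed, when a marked node $x$ is read, the words $\mathrm{up}(x)$, $\mathrm{low}(x)$, $X$ and $M$ have types $u$, $c$, $a$ and $b\ominus c'$. So step 1 of Close checks (A2), and step 4 of Cut checks (A3). Therefore $F$ is admissible, and it determines the execution.

Conversely, let $F$ be admissible, and guess its code and its true labels. Only the tameness tests could fail. The test in step 5 of Close succeeds by Lemma 4.1. In step 2, let $z$ be the node being read. The concatenated flags belong to the marked nodes $x$ of $\mathrm{low}(z)$ with $|\langle\mathrm{anc}(x)\rangle|=|\langle\mathrm{up}(z)\rangle|$. These two types are nested, hence equal. So this test succeeds by Lemma 4.2. ∎

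### 4.4. The main theorem

**Theorem 4.4.** For every set of patterns $\Sigma$, there is an algorithm that computes $f_n^\Sigma$ in time polynomial in $n$.

*Proof.* By Theorem 2.3 we may assume that $\Sigma$ is finite. If it is empty, then $f_n^\Sigma$ is a Catalan number. Otherwise, by Propositions 2.1 and 4.3, we must count the accepting executions of the procedure. We realize it as an ordered automaton with $r$ stacks, using Remark 3.1.

Store the items of level $i$ on stack $i$, in order. Since levels increase weakly along the list, the list is the concatenation of stacks $1,\dots,r$. Appending an item is a push on a stack whose higher stacks are all empty. Removing or modifying the last item acts on the top of the last nonempty stack.

The only other operation on the list is step 2 of Close. All items after the last bracket item are flag items. So this bracket item and the flag items of level $|u|$ that follow it are the top items of stack $|u|$. Pop those flag items one at a time, keeping their concatenation in the state and rejecting as soon as it is not tame. Then replace the bracket item with the concatenation, or pop it if there were no flags. This needs no push, so it is allowed even when higher stacks are nonempty.

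Every item consists of a bounded number of types and one tame sequence of length at most $n$. The stack alphabet thus has polynomial size. The state holds a bounded number of such objects and a bounded number of counters. The guesses in steps 3 and 4 of Close are made in one transition, by choosing the final tame sequence $\Lambda'$ and checking it.

An execution takes $O(n^2)$ steps, and we include a step counter in the state to make the automaton acyclic. Give all transitions weight $1$. We obtain an ordered automaton, constructible in polynomial time, whose accepting runs are the accepting executions. Lemma 3.1 completes the proof. ∎

**Corollary 4.5.** Fix $\Sigma$. Each of the following can be computed in polynomial time:

1. the $j$-th member of $\mathrm{Sort}_n(\Sigma)$ in lexicographic order of codes, and hence a uniformly random member, given a uniformly random $j$;
2. the $\Sigma$-fertility $|(\mathcal S^\Sigma)^{-1}(\tau)|$ of a given permutation $\tau\in\mathfrak S(231)$.

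*Proof.* For the first claim, the automaton can be restricted to codes with a prescribed prefix, so the $j$-th code can be found one letter at a time. For the second, prescribe the bracket word $D(\mathcal R(\tau))$. ∎

**Remark 4.1.** The degree given by the proof is exponential in $r$. It improves when the patterns of $\Sigma$ all begin with an ascent or all begin with a descent, and in particular for a single pattern. By (A2), a forbidden occurrence in $\mathrm{anc}(x)yx$ ends with $yx$, so only one of the two arrows can then be used by a cut. Each flag can be checked when it is created, flag items are unnecessary, and the list is an ordinary stack. The running time becomes $n^{O(r)}$.

## 5. The $(132,213)$- and $(213,312)$-machines

The counting sequences of these two machines both begin $1,2,5,16,61,261$ [Ce, Chapter 6]. We prove that they coincide. Let
$$W=1+\sum_{n\ge1}\frac{2}{(n+1)(2n+1)}\binom{3n}{n}t^n,$$
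so that $W=1+F^{21}(t)$ by [Ze].

A forest is *falling* if its word avoids $132$ and every node is smaller than its parent and its previous sibling, when these exist. These are exactly the $21$-admissible forests. Let $B(u)$ count them, including the empty one, with $t$ marking nodes and $u$ marking components of the word. Thus $B(1)=W$. Put $A=B-1$, and define the linear operators
$$\nabla E(u)=\frac{uE(u)-E(1)}{u-1},\qquad \mathcal LE=E+A\,\nabla E.$$

**Lemma 5.1.** Let $w$ be a $132$-avoiding word with $j$ components. The ways of continuing $w$ by a possibly empty falling forest, without creating $132$, are counted by $\mathcal Lu^j$. Moreover, $B=1+tu\,\mathcal LB$.

*Proof.* The first root of a nonempty falling forest is its largest node. It must be placed just above the last $i$ components of $w$, for some $0\le i\le j$, and it merges with them. To avoid $132$, the other nodes must lie below all of $w$. This gives $A\,(1+u+\dots+u^j)=A\nabla u^j$.

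For the last claim, split a nonempty falling forest into its first root, the descendants of that root, and the remaining trees. ∎

Define $S(s,u)=\sum_{m\ge0}s^m\mathcal L^m1$ and $G(s)=S(s,1)$, so that $G(s)=1+sW+s^2(1+\cdots)$.

**Lemma 5.2.** The series $G=G(s)$ satisfies
$$tW=\frac{t(G-1)}{s}-1+\frac1{(1-s)G}.\tag{1}$$

*Proof.* We apply the kernel method to $S=1+s\mathcal LS$, which reads
$$\big((1-s)(u-1)-suA\big)S=u-1-sAG.$$
There is a unique power series $Y$ in $s$ and $t$ with $Y=1+sYA(Y)/(1-s)$, and $Y\ne1$. Substituting $u=Y$ gives
$$A(Y)=\frac{Y-1}{sG},\qquad Y=(1-s)G.$$
It follows that $B(Y)G=(G-1)/s$ and $(\mathcal LB)(Y)=(B(Y)G-W)/(sG)$. At $u=Y$, the equation $A=tu\mathcal LB$ therefore becomes
$$Y-1=tY\Big(\frac{G-1}{s}-W\Big).$$
Dividing by $Y$ gives (1). ∎

For both machines, (A3) says that some ancestor of $x$ forms a forbidden pattern with $yx$. In particular, every nonempty admissible forest is a tree.

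**Proposition 5.3.** We have $1+F^{213,312}(t)=G(t)$.

*Proof.* Paths from the root must avoid $132$, $213$ and $312$. So each of them is an increasing sequence followed by a decreasing sequence of nodes smaller than the root. Condition (A3) holds exactly when $x>y$, and in that case $y$ is smaller than all its ancestors by (A1).

The root and the nodes larger than it therefore form an increasing path $e_1<\dots<e_m$ of first children. The remaining children of each $e_i$, with their descendants, form a falling forest. The word of the tree is $(12\cdots m)\ominus w$, where $w$ is any $132$-avoiding concatenation of $m$ falling forests. Now apply Lemma 5.1. ∎

**Proposition 5.4.** There is a series $s=t+O(t^2)$ such that
$$F^{132,213}(t)=\frac{t}{1-t-s},\qquad 1-tG(s)=(1-t-s)W.\tag{2}$$

*Proof.* Call a node *high* if it exceeds the root, and *low* otherwise. By (A1), a high node exceeds all earlier nodes. Paths from the root avoid $132$, $231$ and $312$, so they consist of decreasing low nodes followed by increasing high nodes.

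Condition (A3) asks for an ancestor $v$ with $y<x<v$ or $x<v<y$. This fails if $x$ is high. If $x$ is low, it holds exactly when $y<x$ or $y$ is high. Thus the children of a low node are decreasing low nodes, possibly followed by one child that starts a path of high nodes. The subtree at any low node is again admissible.

The *free components* of a tree are the components of the part of its word that follows the root and all the high nodes. Let $T(u)$ count admissible trees by nodes and free components. Write $T=tB+T_1$, where $T_1$ counts the trees that have a high node. Put $\tau=T(1)=F^{132,213}(t)$ and $a=(\nabla T)(1)$.

A *grove* is the forest formed by the low children of the root of an admissible tree, together with their descendants. A grove with at least two trees consists of a first tree followed by a nonempty grove. If the first tree has $j$ free components, the next root is placed just above the last $i$ of them, for some $0\le i\le j$. This choice determines all comparisons, since the later low nodes lie below the first tree and the later high nodes lie above it. Hence nonempty groves are counted by $\tau/(1-a)$.

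Let $H(u)$ count the groves that have a high node, with $u$ marking the components after the last high node. What follows the first tree is empty, or is a nonempty falling forest, or has a high node. Accordingly,
$$H=T_1+A\nabla T_1+aH.$$
A tree consists of a root, a possibly empty grove, and a possibly empty path of high nodes. Therefore
$$\tau=\frac{t}{1-t}\Big(1+\frac{\tau}{1-a}\Big),\qquad T_1=tH+t\tau.$$
Put $s=t/(1-a)$. The first equation gives $\tau=t/(1-t-s)$. The second gives $T_1=t\tau+s\mathcal LT_1$, so $T_1=t\tau S(s,u)$. At $u=1$ we get $\tau=tW+t\tau G(s)$, which is (2). ∎

**Theorem 5.5.** For all $n$, we have $f_n^{132,213}=f_n^{213,312}$. The common generating function is
$$\frac12\left(tW+\sqrt{(2+tW)^2-\frac4{1-t}}\right)=t+2t^2+5t^3+16t^4+61t^5+261t^6+\cdots,$$
where the square root is $t+O(t^2)$.

*Proof.* By (1) with $s=t$, the series $f=1+F^{213,312}(t)$ satisfies
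$$tW=f-2+\frac1{(1-t)f}.\tag{3}$$
Now take $s$ as in Proposition 5.4. Put $k=1-s$ and $d=k-t$, so that $1+F^{132,213}(t)=k/d$. Substituting $tG(s)=1-dW$ into (1) gives
$$t(1-k)=k(1-dW)\big(k(1-t)W-d\big).$$
This is equivalent to
$$(kW-1)\big((1-t)kdW-(k^2-2kt+t)\big)=0.$$
If $kW=1$, then (2) gives $G(s)=W$. But then also $1+sW=W$, so $G(s)=W+s^2(1+\cdots)$, a contradiction. Hence the second factor vanishes, and
$$tW=\frac{t(k^2-2kt+t)}{(1-t)kd}=\frac kd-2+\frac{d}{(1-t)k}.$$
So $k/d$ satisfies (3) too.

Equation (3) is quadratic in $f$, and the product of its roots is $1/(1-t)=1+t+\cdots$. Both of our series begin with $1+t$, so their product begins with $1+2t$. They must therefore be the same root, and solving (3) gives the formula. ∎

## 6. Open problems

Theorem 4.4 shows that every pattern-avoiding machine is tractable, but it gives little control of the running time and does not determine the nature of the generating function.

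**Open Problem 6.1.** Can $f_n^\Sigma$ be computed in time $C(\Sigma)\,n^{c}$, with $c$ an absolute constant?

**Open Problem 6.2.** Characterize the sets $\Sigma$ for which $F^\Sigma(t)$ is algebraic.

**Open Problem 6.3.** Does Theorem 4.4 extend to the machines on Cayley permutations of [Ce, Chapter 8]? Repeated entries destroy the decomposition in Lemma 2.2.
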